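\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\renewcommand{\thesection}{\Roman{section}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\epsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
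\newcommand{\cV}{\mathcal{V}}
\newcommand{\an}{\mathbf{a}}
\newcommand{\bn}{\mathbf{b}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\rRe}{\operatorname{Re}}
\newcommand{\rIm}{\operatorname{Im}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Spectral Lines in Non-relativistic QED}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When an atom is coupled to the quantized radiation field, its excited
levels become resonances $z_a$. We prove that these numbers determine
the lines of the emitted light exactly. In the standard model of
non-relativistic quantum electrodynamics, at small fixed coupling and
without infrared cut-off, the emission spectrum, summed over any number
of unobserved photons, continues analytically in the frequency and has
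poles at the points $z_a-\overline{z_b}$. As the coupling tends to
zero, the residues converge to the intensities given by Einstein's
coefficients and the lines become Lorentzian. The hypotheses are
non-degeneracy and instability conditions on the atomic levels. We
verify them for the Balmer-$\alpha$ and Lyman-$\alpha$ lines of
hydrogen.
\end{abstract}

\section{Introduction}\label{sec-I}

The subject of this paper is Bohr's frequency law in non-relativistic
quantum electrodynamics (QED). The spectral renormalization group
\cite{BFS98,FGS} and related multiscale methods show that the excited
levels of an atom turn into complex numbers $z_a$, the resonances, and
that matrix elements of the resolvent have poles there
(\cite{Sigal,AFFS,BBP}; see also \cite{HL}). What one observes,
however, is the light which the atom emits. A spectrometer counts the
photons of one frequency and ignores the other photons of the cascade,
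whose number is unbounded. Explaining the sharp lines in this count is
one of the main tasks of the theory (see \cite{Gr}).

We prove that the count, as a function of the frequency, has an
analytic continuation with poles at the points $z_a-\overline{z_b}$.
This holds at a fixed value of the fine-structure constant $\alpha$,
with no error term. Thus the positions of the lines are differences of
the numbers $\rRe z_a$, and their half-widths are sums of the numbers
$-\rIm z_a$.

That widths add was found by Weisskopf and Wigner \cite{WW} in a
resonance approximation (see \cite{Low} for a formal treatment of
higher orders). Bach, Fr\"ohlich and Pizzo \cite{BFP07} expand
scattering amplitudes in $\alpha$ and obtain Bohr's condition from the
leading term. The amplitude for one incoming and one outgoing photon is
expressed through the resolvent in \cite{BDH} for the spin-boson model,
where its leading term is shown to have Lorentzian form, and in
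\cite{Ha} for non-relativistic QED. The weak coupling limit of a finite
system together with its field is constructed in \cite{DdR}. None of
these works treats the sum over unobserved photons at fixed coupling,
and it is this sum which produces the term $\overline{z_b}$.

We now describe the model. The atom has $N$ electrons, whose spin we
neglect, and the Hamiltonian
\[
H_p=\sum_{j=1}^Np_j^2+V(x),\qquad
V(x)=-\sum_j\frac{Z_{\rm nuc}}{|x_j|}+\sum_{i<j}\frac1{|x_i-x_j|}.
\]
It acts on $\cH_p$, which is $L^2(\RR^{3N})$ or a subspace of given
permutation symmetry. We write $X=\sum_jx_j$. A photon is labelled by
$k=(\om,u)$, where $\om>0$ is its frequency and
$u\in\Xi=S^2\times\{1,2\}$ specifies a direction $\hat u$ and a real
unit polarization vector $\mathbf e(u)\perp\hat u$. Let $\cF$ be the
Fock space over $L^2(d\om\,du)$, with vacuum $\Om$, annihilation
operators $\an(k)$ and field energy $H_f$. The vector potential is
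\[
A(y)=\an^*(G_y)+\an(G_y),\qquad
G_y(k)=\om^{1/2}\chi(\om)\,\mathbf e(u)\,e^{-i\om\hat u\cdot y},
\]
with the ultraviolet cut-off $\chi(\om)=(2\pi)^{-1}e^{-\om/K}$, $K>0$.
There is no infrared cut-off. In atomic units (see \cite{BFS99,HHH})
the total Hamiltonian on $\cH=\cH_p\otimes\cF$ is
\begin{equation}\label{H}
H=\sum_{j=1}^Nv_j^2+V+H_f,\qquad v_j=p_j+gA(\alpha x_j),\qquad
g=\alpha^{3/2}.
\end{equation}

Fix an energy $\nu<\inf\sigma_{ess}(H_p)$ which is not an eigenvalue of
$H_p$. We decompose the eigenspaces of $H_p$ below $\nu$ into
irreducible representations of $O(3)$, called \emph{terms}. A term $c$
has an energy $E_c$ and an orthogonal projection $\Pi_c$, and $\phi_c$
denotes a unit vector in $\Ran\Pi_c$. Its second order level shift is
\begin{equation}\label{Z}
Z_c=\frac{8\pi}3\int_0^\infty d\om\,\om^2\chi(\om)^2\sum_{\mu=1}^3
\Big\la X^\mu\phi_c,\frac{H_p-E_c}{H_p-E_c+\om-i0}\,X^\mu\phi_c\Big\ra .
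\end{equation}
Throughout the paper we assume:
\begin{itemize}
\item[(A)] The lowest eigenvalue $E_0$ of $H_p$ is simple. Terms of
equal energy are inequivalent representations and have different Lamb
shifts $\rRe Z_c$.
\end{itemize}
For small $\alpha$ each term then gives rise to a resonance
$z_c=E_c+g^2Z_c+o(g^2)$, and $z_0$ is the ground state energy of $H$
(see Section \ref{sec-II}). We set
\[
\gamma_c=-\rIm z_c\ge0,\qquad \lambda_{ab}=z_a-\overline{z_b}.
\]

Let the atom be prepared in an excited term $c_*$, with no photons:
$\Phi=\phi_{c_*}\otimes\Om$. Let $\Om_+:\cF\to\cH$ be the outgoing wave
operator built on the ground state of $H$ (see the Supplement). The
state of the emitted radiation and the \emph{emission spectrum} are
\begin{equation}\label{N}
\psi_+=\Om_+^*\,\mathbf 1(H\le\nu)\,\Phi,\qquad
\cN(\om)=\int_\Xi du\,\|\an(\om,u)\psi_+\|^2 .
\end{equation}
Thus $\cN(\om)d\om$ is the mean number of photons emitted in $d\om$,
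summed over all processes which leave the atom in its ground state. The
projection removes from $\Phi$ a part of norm $O(g)$.

Let $\cJ$ be an open interval whose closure lies in $(0,\nu-E_0)$ and
contains none of the points $\nu-E_c$. (These points come from the
projection in \eqref{N} and move with $\nu$.) For $\kappa>0$ define the
cone
\[
S_\kappa=\{z\in\CC\,|\ \rIm z\le-\kappa|\rRe z|\}.
\]
We fix $\kappa$ so large that no difference of two of the numbers
$Z_a-\overline{Z_b}$ with non-zero real part lies in $S_\kappa$. The
cone may thus be as narrow as we please. It plays the role of a branch
cut.

To describe the intensities we use Einstein's coefficients
\[
A_{ab}=\frac{16\pi^2}{3}\,\om^3\chi(\om)^2
\sum_{\mu=1}^3\|\Pi_bX^\mu\phi_a\|^2,\qquad \om=E_a-E_b>0 .
\]
By \eqref{Z}, $\sum_bA_{ab}=-2\rIm Z_a$. The \emph{Einstein cascade} is
the Markov chain on the terms which starts at $c_*$, jumps from $a$ to
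a lower term $b$ with probability $A_{ab}/\sum_cA_{ac}$, and stops when
$\sum_cA_{ac}=0$. Let $\cI_{ab}$ be the probability that it makes the
jump $a\to b$ and ends at $0$. The statements on intensities use the
following conditions, of which the second refers to a given pair
$(a,b)$.
\begin{itemize}
\item[(B)] Different pairs of eigenvalues $E'<E<\nu$ of $H_p$ have
different Bohr frequencies $E-E'$.
\item[(C)] $\rRe(Z_c-Z_{c'})\ne\rRe(Z_a-Z_b)$ for all other pairs with
$E_c=E_a$ and $E_{c'}=E_b$. The golden rule condition $\rIm Z_c<0$
holds for all $c\neq0$, with at most one exception. An exceptional term
$c$ must satisfy $c\notin\{a,b\}$, $E_c\in\{E_a,E_b\}$ and
$\liminf_{\alpha\to0}g^{-4}\gamma_c>0$.
\end{itemize}
The exception is meant for the metastable $2s$ state of hydrogen. Our
main result is the following.

\begin{theorem}\label{thm-main}
There is $\delta>0$ such that, for every sufficiently small $\alpha>0$
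at which $\gamma_c>0$ for all $c\ne0$, the following holds.
\begin{itemize}
\item[(i)] $\cN$ has an analytic continuation from $\cJ$ to
\[
\cD=\Big\{\om\ \Big|\ \rRe\om\in\cJ,\ |\rIm\om|<\delta,\
\om,\bar\om\notin\bigcup_{c,c'}(\lambda_{cc'}+S_\kappa)\Big\}.
\]
\item[(ii)] Let $E_a-E_b\in\cJ$, and let $\lambda_{ab}$ lie in none of
the cones $\lambda_{cc'}+S_\kappa$ with $(c,c')\ne(a,b)$. Then
$(\lambda_{ab}-\om)\cN(\om)$ is bounded on $\cD$ near $\lambda_{ab}$,
and the non-tangential limit
\[
r_{ab}=\lim_{\cD\ni\om\to\lambda_{ab}}2\pi i\,(\lambda_{ab}-\om)\,\cN(\om)
\]
exists.
\item[(iii)] If $E_a-E_b\in\cJ$ and {\rm(B)} and {\rm(C)} hold, then
{\rm(ii)} applies and $r_{ab}\to\cI_{ab}$ as $\alpha\to0$. In
particular, if $\cI_{ab}>0$, then for all small $\alpha$ the emission
spectrum has a pole with non-zero residue exactly at
$z_a-\overline{z_b}$.
\end{itemize}
\end{theorem}

The word `pole' has the same meaning here as for the resolvent in
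\cite{FGS,Sigal,AFFS}: the point is the tip of an excluded cone. Its
position depends neither on $\nu$ nor on the initial state. On the real
axis we obtain the natural line shape. Define
\[
\cL_{ab}(\om)=\frac1\pi\,
\frac{\gamma_a+\gamma_b}{(\om-\lambda_{ab})(\om-\overline{\lambda_{ab}})} .
\]

\begin{theorem}\label{thm-shape}
Assume {\rm(B)}, and assume that the Einstein cascade ends at $0$ with
probability one. Then, as $\alpha\to0$, $\|\psi_+\|\to1$ and
\[
\int_0^{\nu-E_0}\om\,\Big|\cN(\om)-\sum_{a,b}\cI_{ab}\,\cL_{ab}(\om)\Big|\,d\om\to0 .
\]
\end{theorem}

\begin{corollary}\label{cor-H}
Let $N=Z_{\rm nuc}=1$. For all $K$ outside a countable set, every
$\nu<0$ and all small $\alpha$, condition {\rm(A)} holds and
$\gamma_c>0$ for $c\ne0$. If $\nu$ lies between the third and the
fourth eigenvalue and $c_*$ is $3s$ or $3d$, then Theorem
\ref{thm-shape} applies, and $\cN$ has poles at
$z_{c_*}-\overline{z_{2p}}$ (Balmer-$\alpha$) and at $z_{2p}-z_{1s}$
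(Lyman-$\alpha$), with $r_{ab}\to1$ in both cases.
\end{corollary}

We neither use nor prove asymptotic completeness, which would say that
$\Om_+^*$ in \eqref{N} loses no probability at all (see \cite{FS}). Nor
do we compute intensities for cascades which populate a metastable
term; parts (i) and (ii) of Theorem \ref{thm-main} do cover them.

Let us explain the proof. The amplitude for the emission of $n$ photons
is a sum, over their $n!$ orders, of products of resolvents evaluated
at partial sums of the frequencies. It is singular where a partial sum
equals some $z_c-z_0$, below the real axis. The conjugate amplitude is
singular above the real axis. To continue $\cN$ we must therefore
deform the unobserved frequencies so that their partial sums in one
order are pushed up while their partial sums in another, unrelated,
order are pushed down, with bounds which can be summed over $n$. The
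main new step is a rearrangement argument (Lemma \ref{lem-def}) which
does this for any plane curve written as the graph of a concave plus a
convex function. It reduces the search for pinch singularities, in the
sense of Landau \cite{La}, in all dimensions at once, to the question
whether one curve can separate the points $z_c$, $z_c-\om$ from the
points $\overline{z_c}$, $\overline{z_c}-\om$. The curve is pinched
when $z_a-\om=\overline{z_b}$.

The paper is arranged as follows. Section \ref{sec-II} states the
resolvent estimates we need, and Section \ref{sec-III} derives the
emission amplitudes. In Section \ref{sec-IV} we construct the contours
and sum over soft photons. Theorems \ref{thm-main} and \ref{thm-shape}
are proven in Section \ref{sec-V}. Appendix I contains the proof of the
resolvent estimates and Appendix II that of Corollary \ref{cor-H}. The
Supplement lists the known results which we quote.

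The letter $C$ and the symbols $\lesssim$ and $O(\cdot)$ refer to
constants which may depend on $H_p,K,\nu,\kappa$ and $\cJ$. Unless we
say otherwise, they do not depend on $\alpha$ or on the number of
photons.

\section{The Dilated Resolvent}\label{sec-II}

We dilate positions by $e^\theta$ and frequencies by $e^{-\theta}$, and
mark dilated vectors and operators with a superscript $\theta$. Thus
\[
H^\theta=\sum_j\big(e^{-\theta}p_j+gA^\theta(\alpha x_j)\big)^2
+e^{-\theta}(V+H_f),
\]
where $A^\theta$ has $e^{-\theta}\chi(e^{-\theta}\om)$ in place of
$\chi(\om)$ in both its parts. Let $B=1+\sum_jp_j^2+H_f$. The
interaction is $O(g)$ relative to $B$, so for small $\alpha$ this is an
analytic family with domain $\dom B$ on any given compact subset of the
strip $|\rIm\theta|<\pi/2$. We fix
\[
\theta=i\vartheta,\qquad\tan\vartheta=4\kappa,
\]
so that $e^{-\theta}$ is an interior point of $S_{3\kappa}$. By (S3) in
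the Supplement there is $\delta_0>0$ such that the spectrum of
$H_p^\theta$ in the closure of
\[
\cQ=\{\zeta\,|\ \rRe\zeta<\nu+\delta_0,\ \rIm\zeta>-\delta_0\}
\]
consists of the $E_c$. Note that $\cQ-e^{-\theta}r\subset\cQ$ for
$r\ge0$. We use the norms
\[
\|\psi\|_\beta=\|e^{\beta\la x\ra}\psi\|,\qquad
\|\psi\|_{2,\beta}=\|Be^{\beta\la x\ra}\psi\|.
\]

\begin{lemma}\label{lem-apriori}
There is $\beta_0>0$ such that for $\zeta\in\cQ$, $0\le\beta\le\beta_0$
and $\psi\in\dom B$
\[
\|\psi\|_{2,\beta}\lesssim\|(H^\theta-\zeta)\psi\|_\beta+\|\psi\| .
\]
The same bound holds, uniformly, if the photons below some frequency
are removed from the model.
\end{lemma}

\begin{proof}
Let $\Pi=\sum_c\Pi_c^\theta$. For large $\mu$ the operator
$H_p^\theta+\mu\Pi$ has no spectrum in $\overline\cQ$, and
$(1+|\zeta|+\sum p_j^2)(H_p^\theta+\mu\Pi-\zeta)^{-1}$ is bounded
uniformly in $\zeta\in\cQ$. (For large $\zeta$ this uses
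$2\vartheta<\pi$ and the infinitesimal boundedness of $V$.) Replacing
$\zeta$ by $\zeta-e^{-\theta}r$ and using the spectral theorem for
$H_f$, we get
\[
\|B\psi\|\lesssim\|(H_p^\theta+e^{-\theta}H_f-\zeta)\psi\|+\|\Pi\psi\|.
\]
Apply this to $e^F\psi$, with $F=\beta\la x\ra/(1+\eta\la x\ra)$. The
interaction and the conjugation by $e^F$ contribute
$O(g+\beta)\|Be^F\psi\|$, which is absorbed on the left. By (S3),
$\Pi e^F$ is bounded uniformly in $\eta$. Now let $\eta\to0$.
\end{proof}

\begin{theorem}\label{thm-res}
For small $\alpha$ there are numbers $z_c=E_c+g^2Z_c+o(g^2)$ such that
\[
\cA=\cQ\setminus\bigcup_c(z_c+S_{3\kappa})
\]
lies in the resolvent set of $H^\theta$. With
$R(\zeta)=(H^\theta-\zeta)^{-1}$ and $d(\zeta)=\min_c|\zeta-z_c|$ we
have, for $\zeta\in\cA$ and $0\le\beta\le\beta_0$,
\begin{equation}\label{res1}
\|R(\zeta)\psi\|_{2,\beta}\lesssim\big(1+d(\zeta)^{-1}\big)\|\psi\|_\beta .
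\end{equation}
If moreover $d(\zeta)\le g^{1/8}$, then for $\vphi\in\cH_p$
\begin{equation}\label{res2}
\Big\|R(\zeta)\,\vphi\otimes\Om
-\sum_c\frac{\Pi_c^\theta\vphi\otimes\Om}{z_c-\zeta}\Big\|_{2,\beta}
\lesssim\frac{g^{1/8}}{d(\zeta)}\,\|\vphi\|_\beta .
\end{equation}
\end{theorem}

For simple levels, results of this kind are known
(\cite{FGS,Sigal,AFFS,BBP}). Since we need large dilation angles and
levels which split, we give a proof in Appendix I.

We record two consequences. By (A) and the choice of $\kappa$,
$z_c-z_{c'}\notin S_\kappa$ for $c\ne c'$, so each $z_c$ can be
approached within $\cA$. In a Hilbert space, boundedness of
$(z_c-\zeta)R(\zeta)$ implies that the strong limit
\begin{equation}\label{P}
P_c=\lim_{\cA\ni\zeta\to z_c}(z_c-\zeta)R(\zeta)
\end{equation}
exists and is a projection onto the kernel of $H^\theta-z_c$ (the
Abelian ergodic theorem, \cite[VIII.4]{Yo}). If $\|\psi\|_\beta<\infty$
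and $\psi_\zeta=(z_c-\zeta)R(\zeta)\psi$, then
$(H^\theta-z_c)\psi_\zeta=(z_c-\zeta)(\psi-\psi_\zeta)\to0$ in
$\|\cdot\|_\beta$. By Lemma \ref{lem-apriori}, $\psi_\zeta$ therefore
converges in $\|\cdot\|_{2,\beta}$. By \eqref{res2},
\begin{equation}\label{Papprox}
P_c\,\vphi\otimes\Om=\Pi_c^\theta\vphi\otimes\Om+O(g^{1/8})\|\vphi\| .
\end{equation}

Next, let $\Phi_c=\phi_c\otimes\Om$. The function
$\la\Phi_c^{\bar\theta},R(\zeta)\Phi_c^\theta\ra$ continues
$\la\Phi_c,(H-\zeta)^{-1}\Phi_c\ra$ from the upper half-plane to $\cA$,
and by \eqref{Papprox} it has a pole at $z_c$. Hence $\gamma_c\ge0$,
and the only real points of $\cQ\setminus\cA$ are the real $z_c$. For
$c=0$ the function is singular at the ground state energy of $H$, by
(S1). So this energy equals $z_0$.

\section{The Emission Amplitudes}\label{sec-III}

To improve the infrared behaviour we use the annihilation operators of
the Pauli-Fierz representation,
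\[
\bn(k)=\an(k)+\Lambda(k),\qquad\Lambda(k)=ig\,G_0(k)\cdot X .
\]
They commute with each other. With
$\widetilde G_j=G_{\alpha x_j}-G_0$ we have
$[\bn(k),v_j]=g\widetilde G_j(k)$, and hence
\begin{align}
[\bn(k),H]&=\om\,\bn(k)+J(k),&
J(k)&=2g\sum_j\widetilde G_j(k)\cdot v_j-\om\Lambda(k),\label{J1}\\
[\bn(k'),J(k)]&=J(k,k'),&
J(k,k')&=2g^2\sum_j\widetilde G_j(k)\cdot\widetilde G_j(k').\label{J2}
\end{align}
The next commutator vanishes. When we dilate these operators, $k$ is a
parameter and is not dilated.

Given an ordered tuple $(k_1,\dots,k_n)$, put
$\zeta_m=z_0+\om_1+\dots+\om_m$ and define $\vphi_n,\dots,\vphi_0$ by
\begin{multline}\label{rec}
\vphi_m=\frac1{(n-m)!}\prod_{l>m}\Lambda^\theta(k_l)\,\Phi^\theta
-J^\theta(k_{m+1})R(\zeta_{m+1})\vphi_{m+1}\\
-\tfrac12J^\theta(k_{m+1},k_{m+2})R(\zeta_{m+2})\vphi_{m+2},
\end{multline}
omitting terms with an index larger than $n$. With the ground state
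$\Psi_0$ of $H$ we set
\[
T(k_1,\dots,k_n)=\la\Phi_0,\Psi_0\ra^{-1}\,
\la\Phi_0^{\bar\theta},P_0\vphi_0\ra .
\]
For an order $\pi$ of the photons, $T_\pi$ denotes $T$ with its
arguments in that order. Finally, let
$\sD(k)=i\om^{3/2}\chi(\om)\,\mathbf e(u)\cdot X$.

\begin{lemma}\label{lem-T}
Fix $L'>0$. For small $\alpha$, $T$ is analytic in the frequencies on
the set where $\om_l\in\CC\setminus(-\infty,0]$, $\sum|\om_l|<L'$ and
$\zeta_1,\dots,\zeta_n\in\cA$. There
\begin{equation}\label{Tbound}
|T|\le(Cgn)^n\prod_{l=1}^n|\om_l|^{1/2}\;
\sum_{j=0}^n\frac1{(n-j)!}\prod_{m=1}^j\frac{|\om_m|}{d(\zeta_m)} .
\end{equation}
Suppose in addition that $\zeta_m=E^{(m)}+O(g)$, where
$E_0=E^{(0)}<\dots<E^{(n)}<\nu$ are eigenvalues of $H_p$, and let
$\sD_m=\sD(E^{(m)}-E^{(m-1)},u_m)$. Then
\begin{equation}\label{Tres}
T=g^n\sum_{\mathbf c}\frac{\mathsf A_{\mathbf c}(u)}{\prod_m(z_{c_m}-\zeta_m)}
+\frac{O(g^{n+1/8})}{\prod_md(\zeta_m)},\qquad
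\mathsf A_{\mathbf c}=\la\phi_0,\sD_1\Pi_{c_1}\cdots\sD_n\Pi_{c_n}\phi_{c_*}\ra,
\end{equation}
where $\mathbf c=(c_1,\dots,c_n)$ runs over the sequences with
$E_{c_m}=E^{(m)}$. With $c_0=0$,
\begin{equation}\label{Schur}
\int_{\Xi^n}du\;\overline{\mathsf A_{\mathbf c'}}\,\mathsf A_{\mathbf c}
=\delta_{\mathbf c\mathbf c'}\,\delta_{c_nc_*}
\prod_{m=1}^n\frac{A_{c_mc_{m-1}}}{2\pi}.
\end{equation}
\end{lemma}

\begin{proof}
We have $|\widetilde G_j^\theta(k)|\lesssim
\alpha|\om|^{3/2}\la x\ra e^{\alpha|\om|\la x\ra}$ and
$\la x\ra\lesssim n\,e^{\beta_0\la x\ra/2n}$. We start from
$\|\Phi^\theta\|_{\beta_0}<\infty$ and lower the weight by
$\alpha|\om_l|+\beta_0/2n$ for each photon $l$. This is possible if
$\alpha L'\le\beta_0/2$. Then $\Lambda^\theta(k)$, $J^\theta(k)$ and
$J^\theta(k,k')$ cost factors $Cgn|\om|^{1/2}$, $Cgn|\om|^{3/2}$ and
$(Cgn)^2|\om\om'|^{3/2}$, and by \eqref{res1} a resolvent costs
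$C/d(\zeta_m)$. Expanding \eqref{rec} gives, for each $j$, at most
$2^n$ terms in which exactly the photons $l>j$ enter through
$\Lambda^\theta$. Since $d(\zeta_m)\lesssim1$, a resolvent skipped by
$J^\theta(k,k')$ may be counted as present. This proves \eqref{Tbound}
and the analyticity.

For \eqref{Tres}, consider the term with $n$ resolvents. From right to
left, apply \eqref{res2} to each resolvent and replace
$-J^\theta(k_m)$ by $g\sD_m^\theta$, which changes it by $O(g\alpha)$.
Since $\sD_m^\theta$ acts only on $\cH_p$, the main term keeps the form
$\vphi\otimes\Om$. At the end use \eqref{Papprox} and
$\la\Phi_0,\Psi_0\ra^2=\la\Phi_0^{\bar\theta},P_0\Phi_0^\theta\ra
=1+O(g^{1/8})$, and remove the dilation from the atomic matrix element.
The other terms of $T$, and the summands of \eqref{res2} with
$E_c\ne E^{(m)}$, lack a factor $d(\zeta_m)^{-1}\gtrsim g^{-1}$.

If $E_c=E_{c'}=E^{(m)}$ and $E_{c''}=E^{(m-1)}$, then Schur's lemma and
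(A) give
\[
\int du_m\,\Pi_{c'}\sD_m^*\Pi_{c''}\sD_m\Pi_c
=\delta_{cc'}\,\frac{A_{cc''}}{2\pi}\,\Pi_c .
\]
Integrating over $u_1,u_2,\dots$ in turn yields \eqref{Schur}.
\end{proof}

The next statement is a reduction formula (compare
\cite{BFP07,BDH,Ha}). It does not require $\gamma_c>0$.

\begin{proposition}\label{prop-LSZ}
For $n\ge1$ the $n$-photon component of $\psi_+$ vanishes where
$z_0+\sum\om_l>\nu$, and equals $(n!)^{-1/2}\sum_\pi T_\pi$ almost
everywhere else.
\end{proposition}

\begin{proof}
The first claim follows from $H\Om_+=\Om_+(z_0+H_f)$. Write
$\om_I=\sum_{l\in I}\om_l$ and $\bn_I=\prod_{l\in I}\bn(k_l)$, and let
$[n]=\{1,\dots,n\}$. It suffices to test against bounded products
$h=h_1\otimes\dots\otimes h_n$ with compact support in the set where
all $\om_l>0$, $z_0+\om_{[n]}<\nu$, and $z_0+\om_I\ne z_c$ for all $c$
and all $I\neq\emptyset$.

In \eqref{wave} we may replace $\an^*$ by $\bn^*$, because
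$\la G_0,e^{-i\om t}h_l\ra\to0$ and $\Psi_0$ decays exponentially in
$x$. By (S1) and (S2), $\psi\mapsto\la\Psi_0,\bn_{[n]}\psi\ra$ is
bounded from $\cH$ to $L^2$ of the support of $h$. Taking the Abel mean
in $t$ we obtain
\begin{equation}\label{Abel}
\sqrt{n!}\,\la h,\psi_+^{(n)}\ra=\lim_{\eps\downarrow0}(-i\eps)\int dk\;\bar h\,
\la\Psi_0,\bn_{[n]}(H-\zeta)^{-1}\Phi\ra,\qquad
\zeta=z_0+\om_{[n]}+i\eps .
\end{equation}
By \eqref{J1} and \eqref{J2}, the vectors
$\psi_I=\bn_I(H-\zeta)^{-1}\Phi$ obey the pull-through formula
\[
(H+\om_I-\zeta)\psi_I=\prod_{l\in I}\Lambda(k_l)\Phi
-\sum_{l\in I}J(k_l)\psi_{I\setminus\{l\}}
-\sum_{\{l,l'\}\subset I}J(k_l,k_{l'})\psi_{I\setminus\{l,l'\}} .
\]
(See (S2) for the domains. For fixed $\zeta$ the formula holds for
almost all $k$. Since both sides are analytic in $\zeta$, the null set
can be chosen independently of $\zeta$.) By induction,
$\psi_{[n]}=(H-z_0-i\eps)^{-1}\sum_\pi\vphi_{0,\pi}^\eps$, where
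$\vphi_{0,\pi}^\eps$ is defined by \eqref{rec} without dilation and
with $\zeta_m+i\eps$ in place of $\zeta_m$. The first resolvent, acting
on $\Psi_0$, cancels the factor $-i\eps$ in \eqref{Abel}. Next,
\[
\la\Phi_0,\Psi_0\ra\la\Psi_0,\vphi^\eps_{0,\pi}\ra
=\lim_{\eta\downarrow0}(-i\eta)\la\Phi_0,(H-z_0-i\eta)^{-1}\vphi_{0,\pi}^\eps\ra .
\]
In the last matrix element regard the arguments of the resolvents as
independent variables. When they are very negative, the dilated matrix
element is analytic in $\theta$, by the weighted estimates used for
\eqref{Tbound}. It is constant for real $\theta$, hence for all
$\theta$. The resulting identity extends to arguments in the upper half
of $\cQ$. We let $\eta\to0$, using \eqref{P}, and then $\eps\to0$,
using that all $\zeta_m$ stay in a compact subset of $\cA$.
\end{proof}

\section{The Contour Deformation}\label{sec-IV}

In this section $\gamma_c>0$ for $c\ne0$, $\rRe\om\in\cJ$ and
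$|\rIm\om|<\delta$. The observed photon gets the label $0$. We put
\[
\ell=\nu-z_0-\om,\qquad w_0=\om/\ell,\qquad y_0=\rRe w_0,
\]
and write the frequencies as $\ell w_0,\ell w_1,\dots,\ell w_n$. Note
that $|\ell|\simeq y_0\simeq1$ and $\arg\ell=O(\delta)$. Let
$\widetilde T$ be the complex conjugate of $T$ taken at the conjugate
frequencies, and let
$F_{\pi\pi'}(\om,w)=T_\pi\widetilde T_{\pi'}$. By Proposition
\ref{prop-LSZ}, for almost all real $\om$,
\begin{equation}\label{Nsum}
\cN(\om)=\sum_{n\ge0}\frac{\ell^n}{n!}\sum_{\pi,\pi'}
\int_{\Xi^{n+1}}du\int_{\Delta_n}F_{\pi\pi'}(\om,w)\,dw_1\cdots dw_n .
\end{equation}
Here $\pi,\pi'$ are orders of $\{0,\dots,n\}$ and
$\Delta_n=\{y\in\RR^n\,|\ y_l>0,\ \sum_{l\ge1}y_l\le1\}$. For
$I\subset\{0,\dots,n\}$ we write $t_I=\sum_{l\in I}y_l$. We deform
$\Delta_n$ separately for each pair $\pi,\pi'$.

\begin{lemma}\label{lem-def}
Let $f$ be concave and $\tilde f$ convex on $\RR$, both piecewise
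linear, vanishing at $0$ and with Lipschitz constant at most $L$. Put
$U=f+\tilde f$. Given two orders $\pi,\pi'$ of $\{1,\dots,n\}$ and
$y\in\Delta_n$, let $\tau_l$ and $\tau_l'$ be the sums of the $y_m$
with $m$ preceding $l$ in $\pi$ and in $\pi'$, respectively. Define
\begin{equation}\label{w}
w_l(y)=y_l+i\big[f(\tau_l+y_l)-f(\tau_l)\big]
+i\big[\tilde f(\tau'_l+y_l)-\tilde f(\tau'_l)\big].
\end{equation}
Then $|\rIm w_l|\le2Ly_l$, $|\det(\partial w/\partial y)|\le(1+6L)^n$,
and
\begin{equation}\label{rearr}
\rIm\sum_{l\in I}w_l\ \begin{cases}
\ge U(t_I)&\text{if $I$ is an initial segment of $\pi$,}\\
\le U(t_I)&\text{if $I$ is an initial segment of $\pi'$.}\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
The first bound is clear. Let $I$ be an initial segment of $\pi$. The
increments of $f$ add up to $f(t_I)$. Those of $\tilde f$ add up to the
integral of $\tilde f'$ over a subset of $[0,\infty)$ of measure $t_I$.
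Since $\tilde f'$ is increasing, this is at least
$\int_0^{t_I}\tilde f'=\tilde f(t_I)$. The second case follows in the
same way, because $f'$ is decreasing.

The derivative of $f(\tau_l+y_l)-f(\tau_l)$ with respect to $y_m$
equals $f'(\tau_l+y_l)$ if $m=l$, equals $f'(\tau_l+y_l)-f'(\tau_l)$ if
$m$ precedes $l$, and vanishes otherwise. As $f'$ is monotone, the sum
over $l$ of the absolute values is at most $3L$. The same holds for
$\tilde f$. So each column of $\partial w/\partial y$ has $\ell^1$-norm
at most $1+6L$.
\end{proof}

For orders of $\{0,\dots,n\}$ we apply \eqref{w} to their restrictions
to $\{1,\dots,n\}$. Let
\[
s_c=(z_c-z_0)/\ell,\qquad\tilde s_c=(\overline{z_c}-z_0)/\ell,\qquad
\xi_c=\rRe s_c .
\]
For $c\ne0$ we call $s_c$, $s_c-w_0$ the \emph{lower vertices} and
$\tilde s_c$, $\tilde s_c-w_0$ the \emph{upper vertices}. A pair
$(f,\tilde f)$ as in Lemma \ref{lem-def} is \emph{admissible} for $\om$
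if
\begin{equation}\label{adm}
U(1)=0,\qquad|U'|\le2\kappa,\qquad|U|\le L\delta,
\end{equation}
and if the graph $\{t+iU(t)\,|\ t\in\RR\}$ passes strictly above the
lower and strictly below the upper vertices. The vertical distance of a
vertex from the graph is its \emph{gap}. The constant $L$ is fixed by
the next lemma. Then $\delta$ is chosen small, and then $\alpha$.

\begin{lemma}\label{lem-U}
Let $\cV_-$ and $\cV_+$ be the sets of lower and of upper vertices,
with the points $0$ and $1$ added to both. Let $\om\in\cD$, or let
$\om=\lambda_{ab}$ be as in Theorem \ref{thm-main}(ii). There is a pair
$(f,\tilde f)$ obeying \eqref{adm}, with $L$ independent of $\om$,
$\delta$ and $\alpha$, such that every vertex $s\in\cV_\mp$ lies on its
proper side of the graph, with gap $\gtrsim\dist(s,\cV_\pm)$. For
$\om\in\cD$ this pair is admissible.
\end{lemma}

\begin{proof}
Let $s\in\cV_-$ and $s'\in\cV_+$. If exactly one of them is the point
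$1$, then $|\rRe(s'-s)|\gtrsim1$, by the choice of $\cJ$ and $\nu$, and
$\rIm(s'-s)=O(\delta)$. If neither is, then $\ell(s'-s)$ has one of the
forms
\begin{equation}\label{diffs}
\overline{z_{c'}}-z_c,\qquad\om-\lambda_{cc'},\qquad
\overline{\lambda_{c'c}}-\om .
\end{equation}
By hypothesis these numbers do not lie in $S_\kappa\setminus\{0\}$, and
for $\om\in\cD$ they vanish only if $s=s'=0$. Since
$\arg\ell=O(\delta)$, in all cases
\begin{equation}\label{sep}
\rIm(s'-s)+2\kappa|\rRe(s'-s)|\gtrsim|s'-s| .
\end{equation}
Put $U=(U_-+U_+)/2$, where
\[
U_-(t)=\max_{s\in\cV_-}\big(\rIm s-2\kappa|t-\rRe s|\big),\qquad
U_+(t)=\min_{s\in\cV_+}\big(\rIm s+2\kappa|t-\rRe s|\big).
\]
For $s\in\cV_-$ we have $U_-(\rRe s)\ge\rIm s$ and, by \eqref{sep},
$U_+(\rRe s)-\rIm s\gtrsim\dist(s,\cV_+)$. The symmetric statement
holds for $\cV_+$. This gives the gaps, and also $U(0)=U(1)=0$. The
sets $\cV_+$ and $\overline{\cV_-}$ differ by $O(\delta)$, so
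$U=O(\delta)$. Finally, $|U'|\le2\kappa$, and $U$ has a bounded number
of linear pieces. Splitting $U''$ into its negative and positive parts
gives $f$ and $\tilde f$.
\end{proof}

Fix an admissible pair. For $c\ne0$ let $\eps_c(I)$ be the gap of $s_c$
if $0\notin I$, and the gap of $s_c-w_0$ if $0\in I$. Put $\eps_0(I)=0$
and
\[
d_c(I)=|t_I-\xi_c|+\eps_c(I).
\]
The resolvents in $T_\pi$ have the arguments
$\zeta_I=z_0+\ell\sum_{l\in I}w_l$, where $I\ne\emptyset$ is an initial
segment of $\pi$. By \eqref{rearr} and \eqref{adm}, the number
$s=(\zeta_I-z_c)/\ell$ satisfies
\[
\rRe s=t_I-\xi_c,\qquad\rIm s\ge\eps_c(I)-2\kappa|\rRe s| .
\]
(For $c=0$ and $0\in I$ this holds because $\rRe s\ge y_0$ and
$\rIm s\ge-C\delta$.) Also $\zeta_I\in\cQ$ if $\delta$ is small. Hence
\begin{equation}\label{inA}
\zeta_I\in\cA,\qquad d(\zeta_I)\gtrsim d(I):=\min_cd_c(I).
\end{equation}
The lower bound does not depend on $\pi'$. Everything in the rest of
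this section has a counterpart for $\widetilde T_{\pi'}$, with upper in
place of lower vertices. We mark it with a tilde.

We now sum over the orders. A \emph{flag} $\sF$ is a chain
$\emptyset=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_r\subset\{0,\dots,n\}$,
$r\ge0$, together with distinct terms $c_0=0,c_1,\dots,c_r$ of
non-decreasing energy. Since $r$ is bounded, there are at most
$C^{n+1}$ flags. Let $\sq=n+1-r$, and let $\se$ be the number of $i$
with $E_{c_i}=E_{c_{i-1}}$. A flag with $\sq=0$ determines an order.
Put
\[
\cM_\sF(y)=\big(Cg(n+1)\big)^{n+1}g^{2\se}
\prod_{l=1}^ny_l^{1/2}\prod_{i=1}^r\frac1{d_{c_i}(I_i)},\qquad
\cM=\sum_\sF\cM_\sF .
\]

\begin{lemma}\label{lem-maj}
On the contours \eqref{w}, $\sum_\pi\max_{\pi'}|T_\pi|\le\cM(y)$. If
some orders $\pi$ are omitted on the left, then the flags with $\sq=0$
which determine them may be omitted on the right.
\end{lemma}

\begin{proof}
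We use \eqref{Tbound}, with $n+1$ photons, and \eqref{inA}. The
factorial in \eqref{Tbound} cancels the sum over the orders of the
photons beyond position $j$. It remains to sum
\begin{equation}\label{prod}
\prod_{m=1}^j\frac{y_{\pi(m)}}{d_m}
\end{equation}
over the ordered subsets $(\pi(1),\dots,\pi(j))$ of $\{0,\dots,n\}$.
Here $d_m$ and $t_m$ are the values of $d(I)$ and $t_I$ at
$I=\{\pi(1),\dots,\pi(m)\}$. We label each position $m$ with a term $c$
at which the minimum $d_m$ is attained.

Mark the position $0$, with $t_0=d_0=0$ and label $0$. Go through the
other positions in order of increasing $d_m$, and mark $m$ if
$|t_m-t_{m'}|>4d_m$ for all $m'$ marked so far. Two marked positions
with labels $c,c'$ satisfy
\[
|t_m-t_{m'}|>2\big(|t_m-\xi_c|+|t_{m'}-\xi_{c'}|\big).
\]
Thus $\xi_c-\xi_{c'}$ has the sign of $t_m-t_{m'}$, and
$|t_m-t_{m'}|<2|\xi_c-\xi_{c'}|$. So the marked positions form a flag,
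and two of them with the same energy have $|t_m-t_{m'}|\lesssim g^2$.
At an unmarked position, $4d_m$ is at least the distance from $t_m$ to
the nearest marked $t_{m'}$.

Let $m'<m''$ be consecutive marked positions, and let $\mu$,
$m'\le\mu<m''$, be the last position with
$t_\mu-t_{m'}\le t_{m''}-t_\mu$. The numerators of \eqref{prod} with
$m'<m\le m''$ and the denominators with $m'<m<m''$ together give at
most
\[
4^{m''-m'}\prod_{m=m'+1}^{\mu}\frac{y_{\pi(m)}}{t_m-t_{m'}}\ \cdot\ y_{\pi(\mu+1)}\
\cdot\prod_{m=\mu+2}^{m''}\frac{y_{\pi(m)}}{t_{m''}-t_{m-1}} .
\]
The middle factor is $O(1)$, and it is $O(g^2)$ if the two labels have
the same energy. After the last marked position only a product of the
first kind occurs. For positive numbers $y_1,\dots,y_p$, induction
gives the identity
\[
\sum_{\sigma\in S_p}\prod_{m=1}^p
\frac{y_{\sigma(m)}}{y_{\sigma(1)}+\dots+y_{\sigma(m)}}=1 .
\]
Hence each of the products above sums to one over the orders of its
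photons. There is a bounded number of products, so the photons can be
distributed among them in at most $C^{n+1}$ ways. This proves the
bound. A flag with $\sq=0$ arises only from the order it determines.
\end{proof}

If $I_i=I_{i-1}\cup\{0\}$ for some $i$, we call $(i-1,i)$ the
\emph{link} of $\sF$. A flag has at most one link, and it has one if
$\sq=0$. With $\eps_i=\eps_{c_i}(I_i)$ we put, for a link,
\[
\Theta=|\xi_{c_i}-\xi_{c_{i-1}}-y_0|+\eps_{i-1}+\eps_i,\qquad
\cK=\begin{cases}\Theta^{-2}&\text{if }i=1,\\
\Theta^{-2}\max(\eps_{i-1}^{-1},\eps_i^{-1})&\text{if }i\ge2.\end{cases}
\]
If there is no link, $\cK=1$.

\begin{lemma}\label{lem-L2}
In $L^2(\Delta_n)$,
\begin{equation}\label{L2}
\|\cM_\sF\|^2\le C^{n+1}g^{2n+2+4\se}\;\cK\;
\prod_{\substack{1\le i\le r\\ i\ \text{not in the link}}}\eps_i^{-1}.
\end{equation}
\end{lemma}

\begin{proof}
Take as variables the sums $t_{I_i\setminus\{0\}}$ over the distinct
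non-empty sets $I_i\setminus\{0\}$. Under the measure $\prod y_l\,dy_l$
the sum $t$ of $p$ variables has the density $t^{2p-1}/(2p-1)!$. Since
$r$ is bounded, the joint density of our variables is at most
$C^n/(2n)!$, which compensates the factor $(n+1)^{2n+2}$. An index
outside the link has its own variable and contributes at most
$\int(|t|+\eps_i)^{-2}dt=2/\eps_i$. For a link with $i=1$ we have
$d_{c_1}(I_1)=\Theta$. For $i\ge2$ the two factors share one variable,
and $d_{c_{i-1}}(I_{i-1})+d_{c_i}(I_i)\ge\Theta$, so their integral is
$O(\cK)$.
\end{proof}

By the Cauchy-Schwarz inequality, the $n$-th term of \eqref{Nsum},
taken over the contours \eqref{w} and with absolute values inside, is
bounded by
\begin{equation}\label{CS}
\frac{C^{n+1}}{n!}\,\|\cM\|\,\|\widetilde\cM\| .
\end{equation}

\section{Spectral Lines}\label{sec-V}

\begin{proof}[Proof of Theorem \ref{thm-main}(i)]
Given an admissible pair, replace $\Delta_n$ in \eqref{Nsum} by the
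contours \eqref{w}. The set of $\om$ for which the pair is admissible
is open. On it each term is analytic, by \eqref{inA} and Lemma
\ref{lem-T}, and the series converges locally uniformly, by \eqref{CS}
and \eqref{L2}.

The value of each term does not depend on the pair. Indeed, the
admissible pairs for a given $\om$ form a convex set, and \eqref{w} is
affine in the pair. We apply Stokes' theorem to the closed form
$F_{\pi\pi'}\,dw_1\wedge\dots\wedge dw_n$ and the linear homotopy
between two contours, restricted to $y_l\ge\eta$. The face
$\sum y_l=1$ stays in the complex hyperplane $\sum_{l\ge1}w_l=1$, by
\eqref{rearr} and $U(1)=0$, and the form vanishes there. The faces
$y_l=\eta$ contribute terms which vanish as $\eta\to0$, because by
Lemma \ref{lem-maj} $|F_{\pi\pi'}|$ is bounded by a multiple of
$\prod y_l$.

By Lemma \ref{lem-U} we thus obtain an analytic function on $\cD$. For
real $\om$ the pair $f=\tilde f=0$ is admissible, so this function
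continues $\cN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
In this proof $\alpha$ is fixed and $C_\alpha$ denotes constants which
depend on it. Write $\lambda=\lambda_{ab}$. At $\om=\lambda$ the points
$s_a-w_0$ and $\tilde s_b$ meet. We call these vertices \emph{pinched}.
(If $b=0$, then $\tilde s_b=0$ and only $s_a-w_0$ is a vertex.) For
$\om\in\cD$ near $\lambda$, Lemma \ref{lem-U} gives a pair for which
the pinched gaps are $\gtrsim|\om-\lambda|$ and the other gaps are
bounded below. If $b\ne0$, then $\Theta$ is bounded below for every
link, and by \eqref{L2} both $\|\cM\|^2$ and $\|\widetilde\cM\|^2$ are
at most $C_\alpha C^n|\om-\lambda|^{-1}$. If $b=0$, they are at most
$C_\alpha C^n|\om-\lambda|^{-2}$ and $C_\alpha C^n$, respectively. By
\eqref{CS}, the $n$-th term of $(\om-\lambda)\cN(\om)$ is in either
case bounded by $C_\alpha C^n/n!$.

By Lindel\"of's theorem, a bounded analytic function in a sector which
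has a limit along one interior ray has this limit non-tangentially. It
therefore suffices to put $\om=\lambda+i\eps$ and to show, for fixed
$n,\pi,\pi',u$, that $\eps\int F_{\pi\pi'}\,dw$ converges as
$\eps\downarrow0$.

We use the pair which Lemma \ref{lem-U} provides at $\om=\lambda$. Its
graph passes through the point $s_a-w_0=\tilde s_b$, whose real part we
call $t_*$. We have
\[
\tilde s_b=(\overline{z_b}-z_0)/\ell,\qquad s_a-w_0=1-(\nu-z_a)/\ell,
\qquad\partial_\om\ell^{-1}=\ell^{-2}.
\]
So when $\om$ moves to $\lambda+i\eps$, the pinched upper vertex moves
up and the pinched lower vertex moves down, almost vertically and by
amounts $\simeq\eps$. Hence this one pair is admissible for all small
$\eps>0$. The pinched gaps are $\simeq\eps$, and the others converge to
their values at $\lambda$.

If $b=0$, then $\eps F_{\pi\pi'}$ is bounded, by Lemma \ref{lem-maj}.
For fixed $y$ the only resolvent which can become singular is
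$R(z_0+\om)=R(z_a+i\eps)$. By \eqref{P}, $\eps F_{\pi\pi'}$ converges
pointwise, and we are done.

Let $b\ne0$, so that $t_*>0$. By Lemma \ref{lem-maj}, with a constant
depending on $n$ as well,
\[
|F_{\pi\pi'}|\le C_\alpha\sum_{I,I'\subset\{1,\dots,n\}}
\frac1{(|t_I-t_*|+\eps)(|t_{I'}-t_*|+\eps)} .
\]
A term with $I\ne I'$ has an integral $O(\log^2\eps)$. Hence the
complement of the slabs $|t_I-t_*|\le Y\eps$ contributes $O(1/Y)+o(1)$
to $\eps\int F_{\pi\pi'}\,dw$. The intersection of two slabs has volume
$O(\eps^2)$ and contributes $o(1)$. In one slab we substitute
$t_I=t_*+\eps\eta$. The new integrand $\eps^2F_{\pi\pi'}$ is bounded.
The Jacobian is constant on finitely many polyhedra, so it converges
almost everywhere. At almost every point of the hyperplane $t_I=t_*$,
all resolvents converge in norm except possibly two: the one of $T_\pi$
at $I\cup\{0\}$ and the one of $\widetilde T_{\pi'}$ at $I$. Unless
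both occur, $\eps^2F_{\pi\pi'}\to0$. If both occur, then
$\sum_Iw_l=t_I+iU(t_I)$ by \eqref{rearr}. Their arguments then differ
from $z_a$ and $\overline{z_b}$ by $\eps$ times numbers with non-zero
limits, and $\eps^2F_{\pi\pi'}$ converges, by \eqref{P} in the weighted
norms. We let first $\eps\to0$ and then $Y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(iii)]
By (B), (C) and the choice of $\kappa$, every other $\lambda_{cc'}$
satisfies $\lambda-\lambda_{cc'}\notin S_\kappa$ and
$|\rRe(\lambda-\lambda_{cc'})|\gtrsim g^2$. So (ii) applies, and
$r_{ab}=\lim_{\eps\downarrow0}2\pi\eps\,\cN(\lambda+i\eps)$. We keep
the pair of the previous proof. By Lemma \ref{lem-U} and \eqref{diffs},
a vertex of the term $c$ which is not pinched has gap
$\gtrsim\gamma_c$. This is $\gtrsim g^2$, or $\gtrsim g^4$ for the
exceptional term.

\emph{Step 1: power counting.} Call a link \emph{resonant} if its two
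energies are $E_b$ and $E_a$. A resonant link has $\Theta\gtrsim g^2$,
unless it consists of $c_0=0$ and the pinched vertex. By (B), any other
link has $\Theta\gtrsim1$. Call a flag \emph{principal} if its link is
resonant and $\sq=\se=0$. Let $(\varrho,\tilde\varrho)=(\eps,\eps)$ if
$b\ne0$ and $(\varrho,\tilde\varrho)=(\eps^2g^{-2},g^2)$ if $b=0$, so
that $\varrho\tilde\varrho=\eps^2$. We claim that
\begin{equation}\label{count}
\limsup_{\eps\downarrow0}\varrho\,\|\cM_\sF\|^2\le C^{n+1}\times
\begin{cases}1&\text{if $\sF$ is principal,}\\ g^2&\text{otherwise,}\end{cases}
\end{equation}
and likewise for $\tilde\varrho\,\|\widetilde\cM_\sF\|^2$.

Suppose first that all gaps were $\gtrsim g^2$. Then \eqref{L2} would
bound $C^{-n-1}g^2\|\cM_\sF\|^2$ by $g^{2\sq+4\se+4}\Theta^{-2}$ if
there is a link, and by $g^{2\sq+4\se+2}$, with $\sq\ge1$, if there is
none. This is at most of order
\begin{equation}\label{generic}
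g^{2\sq+4\se}\ \text{ for a resonant link,}\qquad g^4\ \text{ in all other cases.}
\end{equation}
Now take the pinch into account. If $b\ne0$, only flags which contain
the pinched vertex contribute to the limit. In these, one factor
$g^{-2}$ is replaced by $\eps^{-1}$. If $b=0$, only flags with
$I_1=\{0\}$ and $c_1=a$ contribute to $\varrho\|\cM_\sF\|^2$. In these,
$\Theta^{-2}$ is $O(\eps^{-2})$ instead of $O(g^{-4})$, while
$\widetilde\cM_\sF$ is not affected. With our choice of $\varrho$ and
$\tilde\varrho$, the bounds \eqref{generic} therefore persist.

The exceptional term costs at most one further factor $g^{-2}$. This is
compatible with \eqref{count} unless the link is resonant and $\se=0$.
In that case all energies in the flag are distinct, so the exceptional
term, if present, belongs to the link. If $b=0$, the link has $i=1$ and
$\cK=\Theta^{-2}$. If $b\ne0$, the pinched vertex belongs to the link
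too, and for small $\eps$ it determines the maximum in $\cK$. Either
way there is no loss, and \eqref{count} follows.

\emph{Step 2: localization.} Let $\ell_0=\nu-E_0-E_a+E_b$. Let
$\cR_\pi$ be the set of $y$ for which there are eigenvalues
$E_0<E^{(1)}<\dots<E^{(n+1)}<\nu$ such that the initial segments $I_m$
of $\pi$ obey $|E_0+\ell_0t_{I_m}-E^{(m)}|\le g$. Let $\sF$ be
principal, with order $\pi$. Outside $\cR_\pi$ we have
$|t_{I_i}-\xi_{c_i}|\gtrsim g$ for some $i$. If $i$ is not in the link,
this replaces a factor $g^{-2}$ by $g^{-1}$. If $i$ is in the link,
which is possible only for $b\ne0$, the integral stays bounded as
$\eps\to0$. So the restriction of $\cM_\sF$ to the complement of
$\cR_\pi$ obeys \eqref{count} with the factor $g$.

By Lemma \ref{lem-maj} and \eqref{CS}, restricting the integral of
$F_{\pi\pi'}$ to $\cR_\pi\cap\cR_{\pi'}$ changes $r_{ab}$ by
$O(g^{1/2})$. On $\cR_\pi$ every frequency is close to a Bohr
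frequency. By (B) it determines its two energies, and these determine
$\pi$. Hence only $\pi'=\pi$ remains, and $n$ is bounded.

\emph{Step 3: evaluation.} For $\pi=\pi'$, equality holds in
\eqref{rearr}. Since $U=O(g^2)$ for our pair, we have
$\zeta_m=E^{(m)}+O(g)$ on $\cR_\pi$, and we may use \eqref{Tres}. By
\eqref{count} its error term contributes $O(g^{1/8})$ to $r_{ab}$. The
sum $\frac1{n!}\sum_\pi$ becomes a sum over the position of the
observed photon. By \eqref{Schur}, a path $c_*=c_{n+1},\dots,c_1,c_0=0$
contributes the integrand
\[
\prod_{m=1}^{n+1}\frac{g^2A_{c_mc_{m-1}}}
{2\pi\,(z_{c_m}-\zeta_m)(\overline{z_{c_m}}-\zeta_m)} .
\]
It vanishes if the path contains a term with $\rIm Z_{c_m}=0$, $m\ge1$.
Let the observed photon be at position $j$. We use the $\zeta_m$,
$m\neq j$, as integration variables, while $\zeta_j=\zeta_{j-1}+\om$
and $\zeta_0=z_0$. Each $\zeta_m$ runs over a curve which separates
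$z_{c_m}$ from $\overline{z_{c_m}}$ and ends at distance $\simeq g$
from them. By the residue theorem, a factor with $m\ne j-1,j$
integrates to
\[
p_m\,(1+O(g)),\qquad p_m=\frac{g^2A_{c_mc_{m-1}}}{2\gamma_{c_m}} .
\]
The remaining factors give $p_{j-1}p_j\,\cL_{c_jc_{j-1}}(\om)$, with
$p_0=1$, up to a term which is bounded as $\eps\to0$. Now
$2\pi\eps\,\cL_{cc'}(\lambda+i\eps)$ tends to $1$ if $(c,c')=(a,b)$ and
to $0$ otherwise. As $\alpha\to0$, $p_m$ tends to the transition
probability of the Einstein cascade. Summing over the paths gives
$r_{ab}\to\cI_{ab}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-shape}]
Fix eigenvalues $E_0<E^{(1)}<\dots<E^{(n)}=E_{c_*}$ and consider real
frequencies with
\[
\zeta_m=E^{(m)}+g^2\eta_m,\qquad|\eta_m|\le g^{-1}.
\]
By (B), these regions and their images under permutations of the
photons are mutually disjoint. Every partial sum $z_0+\om_I$,
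$I\ne\emptyset$, has the form $E'+g^2(\rho(\eta)+o(1))$, where $E'$
does not depend on $\alpha$ and $\rho$ is a non-constant affine
function. For almost every $\eta$ its distance from the $z_c$ is
therefore at least a multiple of $g^2$. By (B), in any order but the
given one some partial sum stays away from all $E_c$. For these orders
\eqref{Tbound} gives $g^nT_\pi\to0$. With \eqref{Tres} we find, almost
everywhere,
\[
g^n\sum_\pi T_\pi\ \to\ \sum_{\mathbf c}
\frac{\mathsf A_{\mathbf c}(u)}{\prod_m(Z_{c_m}-\eta_m)} .
\]
By Proposition \ref{prop-LSZ}, the squared modulus of the left side is
the density, with respect to $d\eta\,du$, of the probability which
$\psi_+$ gives to the region and its images. By \eqref{Schur}, the
squared modulus of the right side, integrated over $u$, equals
\[
\sum_{\mathbf c:\,c_n=c_*}\ \prod_{m=1}^n
\frac{A_{c_mc_{m-1}}}{2\pi|Z_{c_m}-\eta_m|^2} .
\]
This is the law obtained by running the Einstein cascade and then
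choosing the $\eta_m$ as independent Cauchy variables with centres
$\rRe Z_{c_m}$ and half-widths $-\rIm Z_{c_m}$. By hypothesis its total
mass, summed over the finitely many sequences of eigenvalues, is one.
Since $\|\psi_+\|\le1$, the lemmas of Fatou and Scheff\'e show that the
densities converge in $L^1$, that $\|\psi_+\|\to1$, and that the
probability of all other configurations tends to zero.

Every configuration in $\psi_+$ has energy at most $\nu-z_0$. Hence the
other configurations contribute $o(1)$ to $\int\om\,\cN(\om)\,d\om$.
Under the limiting law the frequency $\zeta_m-\zeta_{m-1}$ is a Cauchy
variable whose density differs from $\cL_{c_mc_{m-1}}$ by $o(1)$ in
$L^1$. This proves the theorem.
\end{proof}

\section{Appendix I: Proof of Theorem \ref{thm-res}}\label{sec-VI}

We follow the iteration of infrared cut-offs introduced in \cite{Pi}
and applied to resonances in \cite{BBP}. The marginal term is handled,
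as in \cite{BFP06}, by writing the velocity as a commutator.

Let $S=S_{3\kappa}$, $4\tau=\dist(e^{-\theta},\CC\setminus S)$ and
$\sigma_n=g^{3n/4}$. For $n\ge1$ let $H^{(n)}$ be $H^\theta$ with the
photons of frequency below $\sigma_n$ removed. Let $H^{(0)}=H_p^\theta$
and $H^{(\infty)}=H^\theta$. For $n<m\le\infty$,
\begin{equation}\label{split}
H^{(m)}=H^{(n)}+e^{-\theta}h+W,\qquad
W=\sum_j\big(2gA_<(\alpha x_j)\cdot v_j^{(n)}+g^2A_<(\alpha x_j)^2\big).
\end{equation}
Here $h$ and $A_<$ are the parts of $H_f$ and $A^\theta$ which belong
to the additional photons, and $v_j^{(n)}$ is the dilated $v_j$ of
$H^{(n)}$. The standard bounds
$\|A_<\psi\|\lesssim\sigma_n^{1/2}\|(h+\sigma_n)^{1/2}\psi\|$ and
$\|A_<^2\psi\|\lesssim\sigma_n\|(h+\sigma_n)\psi\|$ give
\begin{equation}\label{Wb}
\|W\psi\|\lesssim g\,\|(\sigma_nB+h)\psi\| .
\end{equation}

Starting from $z_c^{(0)}=E_c$ and $P_c^{(0)}=\Pi_c^\theta$, we
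construct numbers $z_c^{(n)}$ and projections $P_c^{(n)}$ which commute
with $O(3)$ and with $H^{(n)}$, whose ranges are equivalent to
$\Ran\Pi_c$, and which satisfy $H^{(n)}P_c^{(n)}=z_c^{(n)}P_c^{(n)}$.
Put
\begin{gather*}
\cA_n=\cQ\setminus\bigcup_c(z_c^{(n)}-i\tau\sigma_n+S),\qquad
d_n(\zeta)=\min_c|\zeta-z_c^{(n)}|,\\
D_n(\zeta)=\inf_{r\ge0}d_n(\zeta-e^{-\theta}r).
\end{gather*}
For $\zeta\in\cA_n$ and $r\ge0$,
\begin{equation}\label{geo}
\zeta-e^{-\theta}r\in\cA_n,\qquad
d_n(\zeta-e^{-\theta}r)\ge4\tau r-\tau\sigma_n,\qquad
d_n(\zeta)\lesssim D_n(\zeta)+\sigma_n .
\end{equation}
Let $P_\Om$ be the projection onto the vacuum of the additional
photons. We prove the following statements by induction.
\begin{itemize}
\item[(a$_n$)] If $n\ge1$, then $z_c^{(n)}=E_c+g^2Z_c+o(g^2)$,
\[
|z_c^{(n)}-z_c^{(n-1)}|\lesssim g\sigma_{n-1}^2,\qquad
\|P_c^{(n)}-P_c^{(n-1)}\otimes P_\Om\|\lesssim g^{1/4}\sigma_{n-1}.
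\]
\item[(b$_n$)] $(H^{(n)}-\zeta)^{-1}-\sum_c(z_c^{(n)}-\zeta)^{-1}P_c^{(n)}$
is analytic and $O(1/\sigma_n)$ on $\cA_n$.
\item[(c$_n$)] If $m>n$ and $\zeta$ lies in the \emph{$n$-th zone},
that is, $\zeta\in\cA_n$ and
$g^{7/8}\sigma_n\le D_n(\zeta)\le2g^{1/8}\sigma_n$, then
\[
(H^{(m)}-\zeta)^{-1}=\sum_cP_c^{(n)}\otimes(z_c^{(n)}+e^{-\theta}h-\zeta)^{-1}
+O\big(g^{1/8}/D_n(\zeta)\big).
\]
\end{itemize}
Statement (b$_0$) is clear. The constants do not grow with $n$. Indeed,
the constant in (b$_{n+1}$) will depend on the earlier steps only
through the bound $\|P_c^{(n)}\|\le\|\Pi_c^\theta\|+1$ and through
terms carrying a positive power of $g$. The constants in (c$_n$) and
(a$_{n+1}$) depend only on this bound, on such terms and on the
constant in (b$_n$).

\emph{Step 1: proof of} (c$_n$). We first show that
\begin{equation}\label{glob}
\|(H^{(n)}-\zeta)^{-1}\|\lesssim1/d_n(\zeta),\qquad\zeta\in\cA_n .
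\end{equation}
For $n=0$ this is clear. Let $n\geq1$. If $D_n\le\sigma_n$, it follows
from (b$_n$) and \eqref{geo}. Otherwise note that $\cA_n\subset\cA_j$
and $D_j=D_n+O(g\sigma_j^2)$ for $j<n$, and that consecutive zones
overlap, since $g^{1/8}\sigma_{j+1}=g^{7/8}\sigma_j$. So either $\zeta$
lies in a zone $j<n$, and (c$_j$) applies, or $D_0\ge g^{1/8}$, and the
Neumann series for \eqref{split} with $n=0$ converges. This proves
\eqref{glob}. Together with \eqref{Wb}, \eqref{geo} and Lemma
\ref{lem-apriori} it gives
\begin{equation}\label{Neu}
\|W(H^{(n)}+e^{-\theta}h-\zeta)^{-1}\|\lesssim
g\sup_{r\in\sigma(h)}\Big(1+\frac{\sigma_n}{d_n(\zeta-e^{-\theta}r)}\Big).
\end{equation}
In the $n$-th zone this is $O(g^{1/8})$. The Neumann series and (b$_n$)
now yield (c$_n$).

\emph{Step 2: the new eigenvalues.} Let $m=n+1$, so that
$\sigma(h)\subset\{0\}\cup[\sigma_{n+1},\infty)$, and let
\[
\cA'=\cQ\setminus\bigcup_c(z_c^{(n)}-2i\tau\sigma_{n+1}+S)\subset\cA_n .
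\]
For $\zeta\in\cA'$ and $r\ge\sigma_{n+1}$ we have
$d_n(\zeta-e^{-\theta}r)\ge2\tau\sigma_{n+1}$. By (A) and the choice of
$\kappa$, no difference $z_c^{(n)}-z_{c'}^{(n)}$ lies in the interior
of $S$. Hence $\cA'$ contains discs of radius $\simeq\sigma_{n+1}$
about the $z_c^{(n)}$. Since $\sigma_2\gg g^2\gg\sigma_3$, we can
choose disjoint discs which contain these points well inside: one for
each eigenvalue of $H_p$ if $n\le1$, and one for each term if $n\ge2$.

On $\cA'$ outside the discs, \eqref{Neu} is $O(g^{1/4})$, and
$(H^{(n+1)}-\zeta)^{-1}=O(1/\sigma_{n+1})$. The Riesz projection of
$H^{(n+1)}$ for a disc therefore differs by $O(g^{1/4})$ from the sum
of the corresponding $P_c^{(n)}\otimes P_\Om$. Both commute with
$O(3)$, so their ranges are equivalent representations, and by (A) they
are free of multiplicity. We define the $P_c^{(n+1)}$ as the isotypic
components of the Riesz projection. By Schur's lemma, $H^{(n+1)}$ acts
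on $\Ran P_c^{(n+1)}$ as a number $z_c^{(n+1)}$. The remainder in
(b$_{n+1}$) is thus analytic on $\cA'$. By Cauchy's formula it is
$O(1/\sigma_{n+1})$ on the inner halves of the discs.

\emph{Step 3: proof of} (a$_{n+1}$) \emph{and} (b$_{n+1}$). Write
$P=P_c^{(n)}\otimes P_\Om$, $P'=P_c^{(n+1)}$, $z=z_c^{(n)}$ and
$z'=z_c^{(n+1)}$. Then $P'-P=O(g^{1/4})$, and by Lemma
\ref{lem-apriori} the operator $Be^{\beta_0\la x\ra}P$ is bounded
uniformly. Let
\[
Y=igA_<(0)\cdot X^\theta P=O(g\sigma_n).
\]
Since $i[H^{(n)},X^\theta]=2\sum_jv_j^{(n)}$, we have
$(H^{(n)}-z)Y=2gA_<(0)\cdot\sum_jv_j^{(n)}P$. This differs from $WP$ by
$O(g\sigma_n^2)$, because
$\|(A_<(y)-A_<(0))\Om\|\lesssim\sigma_n^2|y|$ and
$\|A_<^2\Om\|\lesssim\sigma_n^2$. Also $hY$ and $WY$ are
$O(g\sigma_n^2)$. Hence
\[
(H^{(n+1)}-z)(P-Y)=O(g\sigma_n^2).
\]
Applying $P'$ gives $|z'-z|\lesssim g\sigma_n^2$. It follows that
$\cA_{n+1}\subset\cA'$ and that the $z_c^{(n+1)}$ lie well inside the
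discs. The remainder in (b$_{n+1}$) is therefore $O(1/\sigma_{n+1})$
outside the discs, and inside them by the maximum principle.

The operator $Y$ commutes with $O(3)$, so $\Ran(P-Y)$ lies in the
isotypic subspace of $c$. There $z'$ is the only pole near $E_c$, and
(b$_{n+1}$) gives $(1-P')(P-Y)=O(g\sigma_n^2/\sigma_{n+1})$. Thus
$(1-P')P=O(g^{1/4}\sigma_n)$. The same argument for the adjoints bounds
$P(1-P')$. The difference $Q=P'-P$ satisfies $Q=QP+PQ+Q^2$, and so
$Q=O(g^{1/4}\sigma_n)$.

Since $g\sigma_1^2=g^{5/2}$, it remains to compute $z_c^{(1)}$. For
$n=0$ split $W=W_1+W_2$ as in \eqref{split}, and put
\[
\psi=\Phi_c^\theta-\psi_1,\qquad
\psi_1=(H_p^\theta+e^{-\theta}h-E_c)^{-1}W_1\Phi_c^\theta .
\]
The operator $2\sum p_j=i[H_p,X]$ has no matrix elements within an
eigenspace of $H_p$. Hence $\|B\psi_1\|=O(g)$, and
$(H^{(1)}-E_c)\psi=W_2\Phi_c^\theta-W\psi_1=O(g^2)$. We apply
$P_c^{(1)}=\Pi_c^\theta\otimes P_\Om+o(1)$, let $\alpha\to0$ in the
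coefficient of $g^2$, and remove the dilation. With
$\Delta=H_p-E_c$ this gives
\[
g^{-2}(z_c^{(1)}-E_c)\to\frac{8\pi}3\int_0^\infty d\om\,\om\chi(\om)^2
\Big[3N-\sum_\mu\Big\la X^\mu\phi_c,\frac{\Delta^2}{\Delta+\om-i0}X^\mu\phi_c\Big\ra\Big].
\]
By the sum rule $\sum_\mu\la X^\mu\phi_c,\Delta X^\mu\phi_c\ra=3N$, the
right side equals $Z_c$. The induction is complete.

\emph{Step 4: the limit.} Let $z_c=\lim_nz_c^{(n)}$. Then
$|z_c-z_c^{(n)}|\lesssim g\sigma_n^2$, so $\cA\subset\cA_n$ for all
$n$. As in Step 1, each $\zeta\in\cA$ lies in some zone $n$, where
$D_n\simeq d(\zeta)$, or else has $D_0\ge g^{1/8}$. The first case
occurs whenever $d(\zeta)\le g^{1/8}$. Statements (c$_n$) with
$m=\infty$ and (a$_j$), $j\le n$, give $\|R(\zeta)\|\lesssim1/d(\zeta)$
and \eqref{res2} in the norm of $\cH$. Lemma \ref{lem-apriori} then
gives \eqref{res1}. It also gives \eqref{res2}, since $H^\theta-\zeta$
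maps the vector on the left side of \eqref{res2} to one whose
$\|\cdot\|_\beta$-norm is $\lesssim(1+g/d(\zeta))\|\vphi\|_\beta$.
\qed

\section{Appendix II: The Hydrogen Atom}\label{sec-VII}

Here we prove Corollary \ref{cor-H}. The terms are the pairs $(n,l)$,
$0\le l<n$, with energies $-1/(4n^2)$. Terms with the same $n$ are
inequivalent.

\emph{Lamb shifts.} Rotate the $\om$-integration in \eqref{Z} into the
lower half-plane. This shows that $Z_{nl}$ is real analytic in $K>0$.
On the rotated ray the operator in \eqref{Z} is uniformly bounded, and
as $\om\to0$ it converges strongly to $1-\Pi_n$, where $\Pi_n$ projects
onto the $n$-th eigenspace. The Bohr radius is $2$ in our units, and
the known matrix elements \cite{BS} give
\[
\|x\phi_{nl}\|^2=2n^2\big(5n^2+1-3l(l+1)\big),\qquad
\|\Pi_nx\phi_{nl}\|^2=9n^2\big(n^2-1-l(l+1)\big).
\]
Hence
\[
\lim_{K\to0}K^{-3}Z_{nl}=\frac{n^2}{6\pi}\big(n^2+11+3l(l+1)\big).
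\]
For fixed $n$ these numbers are distinct. The six limits of
$K^{-3}(Z_{3l}-Z_{2l'})$ are distinct as well, because the numbers
$9l(l+1)-4l'(l'+1)$ are. By analyticity, (A) holds for every $\nu<0$,
and the first part of (C) holds for the lines $3l\to2p$ and $2p\to1s$,
for all $K$ outside a countable set.

\emph{Widths.} We have $\rIm Z_c<0$ for every excited term except $2s$
\cite[Appendix B]{HHH}. For $2s$ we use the two-photon decay amplitude
of Breit and Teller \cite{BT}, and we only need a lower bound. Apply
Proposition \ref{prop-LSZ} with $c_*=2s$ and $n=2$. Let $\om_1$ range
over a compact subinterval of $(0,\om_*)$, where $\om_*=E_{2s}-E_0$,
and let $\zeta_2=\rRe z_{2s}+t$ with $|t|\le\eta g^2$. Since
$\gamma_{2s}=o(g^2)$, we have $d(\zeta_2)=|z_{2s}-\zeta_2|$ if $\eta$
is small. The point $\zeta_1$ stays away from the levels, so
$R(\zeta_1)$ differs from the uncoupled resolvent by $O(g)$. As in the
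proof of \eqref{Tres},
\[
T(k_1,k_2)+T(k_2,k_1)=g^2\,\frac{\mathsf B(k_1,k_2)+o(1)}{z_{2s}-\zeta_2},
\]
where, with $\om_2=\om_*-\om_1$,
\[
\mathsf B=\big\la\phi_0,\sD(k_1)(H_p-E_0-\om_1)^{-1}\sD(k_2)\phi_{2s}\big\ra
+(1\leftrightarrow2).
\]
The function $\mathsf B$ does not vanish identically. Indeed, after
division by $(\om_1\om_2)^{3/2}$ the first summand has a pole at
$\om_1=\om_*$, because the dipole matrix elements $1s$--$2p$ and
$2p$--$2s$ are non-zero, while the second summand stays bounded there.
For a suitable interval of $\om_1$ we conclude that
\[
1\ge\|\psi_+\|^2\gtrsim g^4\int_{|t|\le\eta g^2}\frac{dt}{t^2+\gamma_{2s}^2},
\]
and therefore $\gamma_{2s}\gtrsim g^4$.

Finally let $\nu$ lie between the third and the fourth eigenvalue. The
Bohr frequencies $5/144$, $3/16$ and $2/9$ are distinct, and none of
them equals a number $\nu-E_c$. Condition (C) holds for both lines,
with the exceptional term $2s$. The Einstein cascade from $3s$ or $3d$
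goes to $2p$ and then to $1s$ with probability one. Theorems
\ref{thm-main} and \ref{thm-shape} now give the corollary. \qed

\section{Supplement: Ground State, Wave Operator and Dilations}

We use the following known facts, for small $\alpha$.

\begin{itemize}
\item[(S1)] $H$ is self-adjoint on $\dom B$. If $E_0$ is simple, the
bottom of the spectrum of $H$ is a simple eigenvalue, which tends to
$E_0$ as $\alpha\to0$. Its normalized eigenvector $\Psi_0$ tends to
$\Phi_0=\phi_0\otimes\Om$ and lies in $\dom e^{\beta|x|}$ for some
$\beta>0$ (\cite{BFS99}; see also \cite{BFP06,Sigal}). We choose
$\la\Phi_0,\Psi_0\ra>0$.

\item[(S2)] The operators $H_f^m(H+i)^{-m}$ are bounded. For $h_l$
square integrable and compactly supported in $\om>0$, and
$h_{l,t}=e^{-i\om t}h_l$, the limits
\begin{equation}\label{wave}
\Om_+\,\an^*(h_1)\cdots\an^*(h_n)\Om=\lim_{t\to\infty}
e^{i(H-z_0)t}\,\an^*(h_{1,t})\cdots\an^*(h_{n,t})\Psi_0
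\end{equation}
exist and define an isometry $\Om_+:\cF\to\cH$ with
$H\Om_+=\Om_+(z_0+H_f)$ (\cite{FGSch,GZ}). Commuting powers of $H_f$
and $\la x\ra$ through the resolvent shows that, for non-real $\zeta$,
the operators $(H-\zeta)^{-1}$ and $v_j(H-\zeta)^{-1}$ preserve
$\bigcap_m\dom\big(\la x\ra^m(H_f+1)^m\big)$. The pull-through formula
is used on this space.

\item[(S3)] For $0<\rIm\theta<\pi/2$, the spectrum of $H_p^\theta$
consists of the eigenvalues of $H_p$ below
$\Sigma=\inf\sigma_{ess}(H_p)$, which are semisimple, and of a subset
of the sector $\{\Sigma+re^{-is}\,|\ r\ge0,\ 0\le s\le2\rIm\theta\}$.
The corresponding eigenfunctions are analytic in $\theta$ for
$|\rIm\theta|<\pi/2$ and decay exponentially, locally uniformly in
$\theta$ (theorems of Balslev-Combes and Combes-Thomas, see
\cite[XIII.10--11]{RS}).
\end{itemize}

\begin{thebibliography}{99}
\bibitem{AFFS} W.~K.~Abou Salem, J.~Faupin, J.~Fr\"ohlich, I.~M.~Sigal,
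On the theory of resonances in non-relativistic QED and related models,
Adv. Appl. Math. 43 (2009); arXiv:0711.4708.
\bibitem{BBP} V.~Bach, M.~Ballesteros, A.~Pizzo, Existence and
construction of resonances for atoms coupled to the quantized radiation
field, Adv. Math. 314 (2017); arXiv:1302.2829.
\bibitem{BFP06} V.~Bach, J.~Fr\"ohlich, A.~Pizzo, Infrared-finite
algorithms in QED: the groundstate of an atom interacting with the
quantized radiation field, Commun. Math. Phys. 264 (2006), 145--165.
\bibitem{BFP07} V.~Bach, J.~Fr\"ohlich, A.~Pizzo, An infrared-finite
algorithm for Rayleigh scattering amplitudes, and Bohr's frequency
condition, Commun. Math. Phys. 274 (2007), 457--486.
\bibitem{BFS98} V.~Bach, J.~Fr\"ohlich, I.~M.~Sigal, Quantum
electrodynamics of confined nonrelativistic particles, Adv. Math. 137
(1998), 299--395.
\bibitem{BFS99} V.~Bach, J.~Fr\"ohlich, I.~M.~Sigal, Spectral analysis
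for systems of atoms and molecules coupled to the quantized radiation
field, Commun. Math. Phys. 207 (1999), 249--290.
\bibitem{BDH} M.~Ballesteros, D.-A.~Deckert, F.~H\"anle, Relation
between the resonance and the scattering matrix in the massless
spin-boson model, Commun. Math. Phys. 370 (2019); arXiv:1801.04843.
\bibitem{BS} H.~A.~Bethe, E.~E.~Salpeter, \emph{Quantum Mechanics of
One- and Two-Electron Atoms}, Springer, 1957.
\bibitem{BT} G.~Breit, E.~Teller, Metastability of hydrogen and helium
levels, Astrophys. J. 91 (1940), 215--238.
\bibitem{DdR} J.~Derezi\'nski, W.~De Roeck, Extended weak coupling
limit for Pauli-Fierz operators, Commun. Math. Phys. 279 (2008), 1--30.
\bibitem{FS} J.~Faupin, I.~M.~Sigal, On Rayleigh scattering in
non-relativistic quantum electrodynamics, Commun. Math. Phys. 328
(2014).
\bibitem{FGSch} J.~Fr\"ohlich, M.~Griesemer, B.~Schlein, Asymptotic
electromagnetic fields in models of quantum-mechanical matter
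interacting with the quantized radiation field, Adv. Math. 164 (2001),
349--398.
\bibitem{FGS} J.~Fr\"ohlich, M.~Griesemer, I.~M.~Sigal, Spectral
renormalization group, arXiv:0811.2616.
\bibitem{Gr} M.~Griesemer, Non-relativistic matter and quantized
radiation, arXiv:math-ph/0410033.
\bibitem{GZ} M.~Griesemer, H.~Zenk, Asymptotic electromagnetic fields
in non-relativistic QED: the problem of existence revisited, J. Math.
Anal. Appl. 354 (2009).
\bibitem{Ha} D.~Hasler, On one photon scattering in non-relativistic
qed, arXiv:2106.07789.
\bibitem{HHH} D.~Hasler, I.~Herbst, M.~Huber, On the lifetime of
quasi-stationary states in non-relativistic QED, Ann. Henri Poincar\'e
9 (2008); arXiv:0709.3856.
\bibitem{HL} D.~Hasler, M.~Lange, Resonances for atoms in dipole
approximation of non-relativistic QED, arXiv:2507.03805.
\bibitem{La} L.~D.~Landau, On analytic properties of vertex parts in
quantum field theory, Nucl. Phys. 13 (1959), 181--192.
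\bibitem{Low} F.~Low, Natural line shape, Phys. Rev. 88 (1952), 53--57.
\bibitem{Pi} A.~Pizzo, One-particle (improper) states in Nelson's
massless model, Ann. Henri Poincar\'e 4 (2003), 439--486.
\bibitem{RS} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical
Physics IV}, Academic Press, 1978.
\bibitem{Sigal} I.~M.~Sigal, Ground state and resonances in the
standard model of the non-relativistic QED, J. Stat. Phys. 134 (2009);
arXiv:0806.3297.
\bibitem{WW} V.~Weisskopf, E.~Wigner, Berechnung der nat\"urlichen
Linienbreite auf Grund der Diracschen Lichttheorie, Z. Phys. 63 (1930),
54--73.
\bibitem{Yo} K.~Yosida, \emph{Functional Analysis}, 6th ed., Springer,
1980.
\end{thebibliography}

\end{document}
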